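\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\dex}{\mathop{}\!\mathrm{d}x}
\newcommand{\deH}{\mathop{}\!\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}

\title[Interior regularity of steady shear-thinning flows]{Interior regularity of steady shear-thinning flows in the whole range of existence}
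\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady flows of incompressible power-law fluids with large data. Weak solutions are known to exist for $p>2n/(n+2)$, but their interior regularity theory has been confined to a smaller range of exponents. We treat the missing range in both physical dimensions. For $n=3$ and $6/5<p\le 9/5$, we construct weak solutions that satisfy an energy inequality on almost every ball. We prove that every such solution is H\"older continuous outside a closed set of zero $\frac{9-5p}{3-p}$-dimensional Hausdorff measure. For $n=2$, a non-degenerate viscosity and every $1<p<2$, we construct a solution with locally H\"older continuous gradient. The proofs use cut-off functions adapted to the solution and Sobolev inequalities on spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper deals with the interior regularity of weak solutions to the system
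\begin{equation}\label{equation}
-\Div S(Du)+\Div(u\otimes u)+\nabla\pi=f,\qquad \Div u=0\qquad\text{in }\Omega.
\end{equation}
Here $\Omega$ is an open set in $\R^n$, with $n\in\{2,3\}$, $Du$ is the symmetric part of $\nabla u$, and
\begin{equation}\label{stress}
S(\xi)=S_\delta(\xi)=(\delta+|\xi|)^{p-2}\xi,\qquad 1<p<2,\quad \delta\ge0.
\end{equation}
The system describes the velocity $u$ and the pressure $\pi$ of an incompressible fluid whose viscosity decreases with the shear rate.

The existence theory for the Dirichlet problem goes back to Ladyzhenskaya \cite{Lad69} and Lions \cite{Lio69}. It covers the exponents
\begin{equation}\label{classical range}
p\ge\frac{3n}{n+2},
\end{equation}
for which a solution in $W^{1,p}$ is an admissible test function. The range was enlarged in \cite{FMS97,Ruz97} by means of bounded truncations. Using Lipschitz truncations, Frehse, M\'alek and Steinhauer \cite{FMS03} then reached
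\begin{equation}\label{existence range}
p>\frac{2n}{n+2};
\end{equation}
see also \cite{DMS08}. This is the range in which $W^{1,p}$ embeds compactly into $L^2$. It reads $p>1$ in the plane and $p>6/5$ in space.

The regularity theory has not kept pace. If the inequality in \eqref{classical range} is strict, weak solutions have second derivatives in the interior \cite{NW05}. Under the same condition their gradient is H\"older continuous outside a closed negligible set \cite{AM02}, and everywhere in $\Omega$ if $n=2$ \cite{DKS14}. In the plane, Kaplick\'y, M\'alek and Star\'a went further. For non-degenerate viscosities they constructed solutions of class $C^{1,\alpha}$ for every $p>1$ in the periodic case \cite{KMS97}, but their interior result for the Dirichlet problem needs $p>6/5$ \cite{KMS02}. Regular solutions are also available for small data \cite{CG08}. For large data, we know of no interior regularity result for the Dirichlet problem in the ranges
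\begin{equation}\label{gap}
n=3,\quad \frac65<p<\frac95,\qquad\text{and}\qquad n=2,\quad 1<p\le\frac65.
\end{equation}
In the first of these ranges, it has apparently not even been known whether some solution is bounded on some open set.

Below the exponent in \eqref{classical range} the system is supercritical, like the steady Navier--Stokes system in dimension five or higher. For the latter, partial regularity in the sense of Caffarelli, Kohn and Nirenberg \cite{CKN82} was proved by Struwe \cite{Str88} in dimension five and by Dong and Strain \cite{DS12} in dimension six. These proofs start from a local energy inequality, which contains the flux term
\begin{equation}\label{flux}
\int\Big(\frac{|u|^2}{2}+\pi\Big)u\cdot\nabla\eta\dex,
\end{equation}
where $\eta$ is a cut-off function. For $n=3$ and $p<3/2$, a function in $W^{1,p}$ need not belong to $L^3_\loc$. Hence \eqref{flux} is not even defined for a general smooth $\eta$.

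In the present paper we cover both ranges in \eqref{gap}. We borrow the key idea of Giannone's proof \cite{Gia25} of local boundedness for scalar equations with unbalanced Orlicz growth. The cut-off is not fixed in advance. It is chosen so that its gradient is supported on spheres that carry little energy, and the Sobolev inequality is then applied on those spheres, in dimension $n-1$. This device is due to Bella and Sch\"affner \cite{BS21}, and was developed in \cite{HS21,CS24}. It suits \eqref{equation} because of a coincidence of exponents:
\begin{equation}\label{coincidence}
W^{1,p}(\mathbb S^2)\ \text{embeds compactly into}\ L^3(\mathbb S^2)\quad\Longleftrightarrow\quad p>\frac65.
\end{equation}
Thus the energy flux through a typical sphere is under control precisely in the range \eqref{existence range}. The main new difficulty is the pressure, which depends on $u\otimes u$ non-locally and is not determined by the values of $u$ on one sphere.

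Related selections of radii appear in the div-curl lemma of Briane and Casado-D\'iaz \cite{BC16}, and in the study of scalar equations with divergence-free drifts \cite{AD23}. We refer to \cite{BGS26} for a recent use of adapted cut-offs, and to \cite{FS00} for a general account of the regularity theory of generalized Newtonian fluids.

\subsection{Organization of the paper}
Section \ref{sec:background} fixes the notation and states the known results that we use. The main theorems are stated and discussed in Section \ref{sec:main}. Section \ref{sec:lemmas} contains the estimates on spheres and the decomposition of the pressure. The three main theorems are proved in Sections \ref{sec:partial}, \ref{sec:existence} and \ref{sec:plane}.

\section{Background}\label{sec:background}
We write $\B_r(x)$ for the open ball with center $x$ and radius $r$, and $\B_r=\B_r(0)$. The outer unit normal to a ball is $\nu$, and $(u)_\B$ is the mean of $u$ over $\B$. We set $p'=\frac p{p-1}$ and $p^\star=\frac{np}{n-p}$. Our conventions are $(u\otimes b)_{ij}=u_ib_j$ and $(\Div T)_i=\partial_jT_{ij}$, with summation over repeated indices. Target spaces are omitted from the notation for function spaces.

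\subsection{The stress tensor}
For a symmetric matrix $\xi$, let $V(\xi)=(\delta+|\xi|)^{\frac{p-2}2}\xi$. Then
\begin{equation}\label{growth}
|S(\xi)|\le|\xi|^{p-1},\qquad S(\xi):\xi=|V(\xi)|^2\le|\xi|^p\le\delta^p+2|V(\xi)|^2.
\end{equation}
Where $\delta+|\xi|>0$, the differentials of $S$ and $V$ satisfy
\begin{equation}\label{ellipticity}
S'(\xi)\zeta:\zeta\ge(p-1)(\delta+|\xi|)^{p-2}|\zeta|^2,\qquad |S'(\xi)|+|V'(\xi)|^2\le C(\delta+|\xi|)^{p-2}.
\end{equation}
Integration along segments gives
\begin{equation}\label{monotonicity}
(S(\xi)-S(\zeta)):(\xi-\zeta)\ge(p-1)(\delta+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.
\end{equation}
On a bounded Lipschitz domain, and for $1<m<\infty$, we use Korn's and Ne\v cas' inequalities
\[
\|\nabla w\|_{L^m}\le C\big(\|Dw\|_{L^m}+\|w\|_{L^1}\big),\qquad
\Big\|\pi-\fint\pi\dex\Big\|_{L^m}\le C\|\nabla\pi\|_{W^{-1,m}}.
\]
In the first one, the term $\|w\|_{L^1}$ can be dropped if $w\in W^{1,m}_0$.

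\subsection{The generalized Stokes system}
Two results for the system without convection are needed. The first is due to Diening and Kaplick\'y \cite{DK13}, and the second to Diening, Kaplick\'y and Schwarzacher \cite{DKS14}.

\begin{thm}\label{thm:DK}
Let $w\in W^{1,p}(\B_{1/2})$ and $\pi\in L^{p'}(\B_{1/2})$ satisfy $\Div w=0$ and $-\Div S(Dw)+\nabla\pi=0$. Then
\[
\|\nabla V(Dw)\|_{L^2(\B_{1/4})}\le C\|V(Dw)\|_{L^2(\B_{1/2})},
\]
where $C$ depends only on $n$ and $p$.
\end{thm}

\begin{thm}\label{thm:DKS}
Let $\B$ be a disc in $\R^2$, and let $G$ be a H\"older continuous field of symmetric matrices on $\B$. If $w\in W^{1,p}(\B)$ satisfies $\Div w=0$ and $-\Div S(Dw)+\nabla\pi=\Div G$ in $\B$, then $S(Dw)$ is locally H\"older continuous in $\B$.
\end{thm}

\subsection{Lipschitz truncation and two classical lemmas}
The next statement is contained in Theorem 2.5 of \cite{DMS08}.

\begin{thm}\label{thm:truncation}
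Let $\B$ be a ball, and let $v_k\rightharpoonup0$ in $W^{1,p}_0(\B)$. There exist $v_{k,j}\in W^{1,\infty}_0(\B)$, numbers $\lambda_{k,j}\in[2^{2^j},2^{2^{j+1}}]$ and a constant $C$ such that, for each $j$,
\[
\lim_{k\to\infty}\|v_{k,j}\|_{L^\infty}=0,\qquad \|\nabla v_{k,j}\|_{L^\infty}\le C\lambda_{k,j},\qquad
\limsup_{k\to\infty}\lambda_{k,j}|\{v_{k,j}\ne v_k\}|^{\frac1p}\le C2^{-\frac jp}.
\]
\end{thm}

Both of the following lemmas can be found in \cite{Giu03}.

\begin{lemma}\label{lem:density}
If $g\in L^1_\loc(\Omega)$ and $0\le d<n$, then $r^{-d}\int_{\B_r(x)}|g|\de y\to0$ as $r\to0$, for $\mathcal H^d$-a.e.\ $x\in\Omega$.
\end{lemma}

\begin{lemma}\label{lem:iteration}
Let $Z\colon[R/2,R]\to[0,\infty)$ be bounded, and let $a,\gamma>0$. If $Z(\rho)\le\frac12Z(\sigma)+a(\sigma-\rho)^{-\gamma}$ whenever $R/2\le\rho<\sigma\le R$, then $Z(R/2)\le C(\gamma)aR^{-\gamma}$.
\end{lemma}

\section{Main results}\label{sec:main}
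\subsection{Setting of the problem}
Throughout, $S$ is given by \eqref{stress}, condition \eqref{existence range} holds, and $f\in L^\infty(\Omega)$. No smallness is assumed. A \emph{weak solution} is a pair $(u,\pi)\in W^{1,p}_\loc(\Omega)\times L^1_\loc(\Omega)$ that satisfies \eqref{equation} in the sense of distributions.

Since $p^\star>2$, we can fix an exponent $s$ such that
\begin{equation}\label{def s}
1<s<\min\{2,p^\star/2\}.
\end{equation}
Then $s<p'$, and $W^{1,p}$ embeds compactly into $L^{2s}$ on bounded Lipschitz domains. If $n=3$, the inequality $p>6/5$ also allows us to fix $q$ such that
\begin{equation}\label{def q}
3<q<\frac{2p}{2-p}.
\end{equation}

\subsection{Definition of suitable weak solution}
As the volume integral \eqref{flux} may diverge, we impose the energy balance on individual balls.

\begin{deff}\label{def:suitable}
Let $n=3$. A weak solution $(u,\pi)$ is \emph{suitable} if, for every $x_0\in\Omega$ and a.e.\ $\rho\in(0,\dist(x_0,\partial\Omega))$,
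\begin{equation}\label{energy inequality}
\int\limits_{\B_\rho(x_0)}S(Du):Du\dex\le\int\limits_{\partial\B_\rho(x_0)}\Big(S(Du)u-\Big(\frac{|u|^2}2+\pi\Big)u\Big)\cdot\nu\deH+\int\limits_{\B_\rho(x_0)}f\cdot u\dex.
\end{equation}
\end{deff}

We show at the end of Section \ref{sec:lemmas} that, for any weak solution, the surface integral converges absolutely for a.e.\ $\rho$. Smooth solutions satisfy \eqref{energy inequality} with equality. If $(|u|^2+|\pi|)|u|\in L^1_\loc(\Omega)$ and the usual local energy inequality holds, then \eqref{energy inequality} follows on taking radially decreasing test functions. Thus the definition includes the classical one.

\subsection{Statement of the main results}
The first two theorems concern flows in space.

\begin{thm}\label{thm:partial}
Let $n=3$, $\frac65<p\le\frac95$ and $\delta\ge0$, and set
\[
d=\frac{9-5p}{3-p}.
\]
Let $(u,\pi)$ be a suitable weak solution to \eqref{equation}. Then there exists a relatively closed set $\Sigma\subset\Omega$ such that
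\[
\mathcal H^d(\Sigma)=0\qquad\text{and}\qquad u\in C^{0,\alpha}_\loc(\Omega\setminus\Sigma)\quad\text{for every }0<\alpha<1-\frac1p.
\]
\end{thm}

\begin{thm}\label{thm:existence}
Let $n=3$, $\frac65<p\le\frac95$ and $\delta\ge0$, and let $\Omega$ be a bounded Lipschitz domain. Then, for every $f\in L^\infty(\Omega)$, there exists a suitable weak solution to \eqref{equation} with $u\in W^{1,p}_0(\Omega)$.
\end{thm}

In the plane we obtain a solution with no interior singularities.

\begin{thm}\label{thm:plane}
Let $n=2$, $1<p<2$ and $\delta>0$, and let $\Omega$ be a bounded Lipschitz domain. Then, for every $f\in L^\infty(\Omega)$, there exists a weak solution to \eqref{equation} with $u\in W^{1,p}_0(\Omega)$, such that $V(Du)\in W^{1,2}_\loc(\Omega)$ and $\nabla u$ is locally H\"older continuous in $\Omega$.
\end{thm}

The estimate behind Theorem \ref{thm:partial} also yields a Liouville theorem. It extends to $6/5<p\le3/2$ a result proved by Chae and Wolf \cite{CW20} for $3/2<p\le9/5$.

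\begin{cor}\label{cor:liouville}
Let $\frac65<p<\frac95$, $\delta=0$ and $f=0$. If $(u,\pi)$ is a suitable weak solution in $\R^3$ with $u\in L^{p^\star}(\R^3)$ and $\nabla u\in L^p(\R^3)$, then $u=0$.
\end{cor}

\begin{rmk}
$(a)$ For $\delta=0$ and $f=0$, the system is invariant under $u\mapsto\lambda^{\frac{p-1}{3-p}}u(\lambda\,\cdot)$. The exponent $d=3-\frac{2p}{3-p}$ is the one that makes $r^{-d}\int_{\B_r}|\nabla u|^p\dex$ invariant. It is the counterpart of the exponent $n-4$ in \cite{Str88,DS12}. It equals $0$ at $p=9/5$, equals $1$ at $p=3/2$, and is always less than $5/3$.

$(b)$ For $p>3/2$, the proofs of Theorems \ref{thm:partial} and \ref{thm:existence} could be carried out with ordinary cut-offs. The adapted ones are needed for $6/5<p\le3/2$. In Theorem \ref{thm:plane}, the new range is $1<p\le6/5$.

$(c)$ We do not prove that $\Sigma$ is empty for $p<9/5$. The analogous question for the steady Navier--Stokes system in dimensions five and six is open; see \cite{WY26}. Nor do we claim that every weak solution is suitable, or that every planar weak solution is regular.
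\end{rmk}

Our proof of Theorem \ref{thm:partial} is a compactness argument, in the spirit of Lin \cite{Lin98}. Where the local Reynolds number is small, a rescaled solution should be close in $W^{1,p}$ to a solution of the generalized Stokes system. To prove this, the flux \eqref{flux} must be removed from the energy inequality. We do so with a cut-off whose gradient avoids a small set of radii. On the remaining spheres, Lemma \ref{lem:spheres} bounds the velocity in $L^q$ and the convective part of the pressure in $L^{q/2}$. Since $q>3$, the same lemma makes the flux stable under weak convergence, and this leads to Theorem \ref{thm:existence}. For Theorem \ref{thm:plane}, we use an adapted cut-off in the second order estimate of \cite{KMS02}.

The following example shows where the method stops.

\begin{xmp}
Let $\phi\in C^\infty_c(\R^2)$ be non-negative and not identically zero. Consider the solenoidal fields
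\[
w_\eps(x)=\eps^{-\frac23}\phi\Big(\frac{x_1}\eps,\frac{x_2}\eps\Big)e_3,
\]
which concentrate on a line. For every $\rho>0$,
\[
\int\limits_{\B_1}|w_\eps|^p+|\nabla w_\eps|^p\dex\le C\eps^{2-\frac{5p}3},\qquad
\lim_{\eps\to0}\int\limits_{\partial\B_\rho}|w_\eps|^3\deH=2\int\limits_{\R^2}\phi^3\dex'.
\]
If $p<6/5$, then $w_\eps\to0$ in $W^{1,p}(\B_1)$, but the cubic integral does not become small on any sphere centered at the origin. Hence Lemma \ref{lem:spheres} fails for $p<6/5$.
\end{xmp}

\section{Technical lemmas}\label{sec:lemmas}
To a bounded measurable set $U\subset(0,\infty)$ we associate the Lipschitz function
\begin{equation}\label{cut-off}
\eta_U(x)=|U\cap(|x|,\infty)|,\qquad\text{so that}\qquad \nabla\eta_U(x)=-\chi_U(|x|)\frac x{|x|}\quad\text{a.e.}
\end{equation}
If $g$ is integrable and $X$ is a vector field that is integrable on $\{|x|\in U\}$, Fubini's theorem gives
\begin{equation}\label{fubini}
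\int\limits_U\int\limits_{\B_\rho}g\dex\de\rho=\int\eta_U\,g\dex,\qquad
\int\limits_U\int\limits_{\partial\B_\rho}X\cdot\nu\deH\de\rho=-\int X\cdot\nabla\eta_U\dex.
\end{equation}

In the rest of this section, $n=3$ and $6/5<p<2$. For a compactly supported vector field $w\in W^{1,p}(\R^3)$, we define
\[
P[w]=\partial_i\partial_j(-\Delta)^{-1}(w_iw_j).
\]
By the Calder\'on--Zygmund inequality, $w\mapsto P[w]$ is continuous from $L^{2s}(\R^3)$ to $L^s(\R^3)$, and $\|P[w]\|_{L^s}\le C\|w\|_{L^{2s}}^2$.

The next lemma is a Sobolev inequality on spheres that also controls $P[w]$. Its first step is a dyadic potential estimate of the kind used by Hedberg \cite{Hed72}.

\begin{lemma}\label{lem:spheres}
Let $w\in W^{1,p}(\R^3)$ vanish outside $\B_R$, and let $\Lambda>0$. There exists a measurable set $U\subset(0,R)$, with $|(0,R)\setminus U|\le C/\Lambda$, such that
\begin{equation}\label{sphere estimate}
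\|w\|^2_{L^q(\partial\B_\rho)}+\|P[w]\|_{L^{q/2}(\partial\B_\rho)}\le C\Lambda^{\frac2p}\|\nabla w\|_{L^p}^2\qquad\text{for all }\rho\in U.
\end{equation}
In particular,
\begin{equation}\label{flux estimate}
\int\limits_{\partial\B_\rho}\big(|w|^2+|P[w]|\big)|w|\deH\le C\Lambda^{\frac3p}\|\nabla w\|_{L^p}^3\qquad\text{for all }\rho\in U.
\end{equation}
The constants depend only on $p$, $q$ and $R$.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $g=|\nabla w|^p$ has integral $1$. For $j\ge0$ and $x\in\B_R$, set
\[
r_j=2^{2-j}R,\qquad a_j(x)=r_j\Big(\fint\limits_{\B_{r_j}(x)}g\de y\Big)^{\frac1p},\qquad W(x)=\sum_{j=0}^\infty a_j(x).
\]

\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{pointwise}
|w|^2+|P[w]|\le CW^2\qquad\text{a.e.\ in }\B_R.
\end{equation}
Fix $x\in\B_R$, and let $m_j$ be the mean of $w$ over $\B_{r_j}(x)$. Since $w$ vanishes outside $\B_R\subset\B_{r_0}(x)$, Poincar\'e's inequality gives $|m_0|\le Ca_0(x)$. It also gives $|m_{j+1}-m_j|\le Ca_j(x)$. Hence $|m_j|\le CW(x)$ for all $j$, and $|w(x)|\le CW(x)$ if $x$ is a Lebesgue point of $w$.

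As $p^\star>2$, the Sobolev--Poincar\'e inequality yields $\fint_{\B_{r_j}(x)}|w-m_j|^2\de y\le Ca_j(x)^2$. Therefore
\begin{equation}\label{oscillation}
\fint\limits_{\B_{r_j}(x)}|w\otimes w-m_j\otimes m_j|\de y\le C\big(a_j(x)^2+|m_j|a_j(x)\big)\le Ca_j(x)W(x).
\end{equation}
Let $K$ be the Hessian of the Newtonian kernel on $\R^3\setminus\{0\}$. It is homogeneous of degree $-3$ and has zero mean on spheres centered at the origin. For a.e.\ $x\in\B_R$,
\[
P[w](x)=-\frac13|w(x)|^2+\sum_{j=0}^\infty\ \int\limits_{r_{j+1}<|x-y|<r_j}K(x-y):w(y)\otimes w(y)\de y.
\]
In the $j$-th integral we can subtract the constant $m_j\otimes m_j$ from $w\otimes w$. By \eqref{oscillation}, this integral is then bounded by $Ca_j(x)W(x)$. Summing over $j$ proves \eqref{pointwise}.

\emph{Step 2: choice of the radii.} Let $\gamma(t)=\int_{\partial\B_t}g\deH$ for $t>0$, and $\gamma(t)=0$ for $t\le0$. Then $\|\gamma\|_{L^1(\R)}=1$. Let $U$ be the set of those $\rho\in(0,R)$ such that \eqref{pointwise} holds $\mathcal H^2$-a.e.\ on $\partial\B_\rho$ and
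\[
\frac1{2r}\int\limits_{\rho-r}^{\rho+r}\gamma(t)\de t\le\Lambda\qquad\text{for all }r>0.
\]
The weak type inequality for the one-dimensional maximal function shows that $|(0,R)\setminus U|\le C/\Lambda$.

\emph{Step 3: integration over a sphere.} Fix $\rho\in U$. The integral of $g$ over the shell $\{y:\big||y|-\rho\big|<r_j\}$ is at most $2r_j\Lambda$. This shell contains $\B_{r_j}(x)$ for every $x\in\partial\B_\rho$. Moreover, $\mathcal H^2(\partial\B_\rho\cap\B_{r_j}(y))\le Cr_j^2$ for every $y$. Consequently,
\[
\sup_{x\in\partial\B_\rho}\fint\limits_{\B_{r_j}(x)}g\de y\le\frac{C\Lambda}{r_j^2},\qquad
\int\limits_{\partial\B_\rho}\fint\limits_{\B_{r_j}(x)}g\de y\deH(x)\le C\Lambda,
\]
where the second bound uses Fubini's theorem. Since $q>p$, we infer that
\[
\int\limits_{\partial\B_\rho}a_j^q\deH\le Cr_j^q\Big(\frac{\Lambda}{r_j^2}\Big)^{\frac qp-1}\Lambda,
\qquad\text{that is,}\qquad
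\|a_j\|_{L^q(\partial\B_\rho)}\le C\Lambda^{\frac1p}r_j^{1-\frac2p+\frac2q}.
\]
The exponent of $r_j$ is positive by \eqref{def q}. Thus $\|W\|_{L^q(\partial\B_\rho)}\le C\Lambda^{1/p}$, and \eqref{sphere estimate} follows from \eqref{pointwise}. As $q>3$, H\"older's inequality gives \eqref{flux estimate}.
\end{proof}

The remaining part of the pressure is as integrable as the viscous stress.

\begin{lemma}\label{lem:pressure}
Let $0<R'<R$, and let $\zeta\in C^\infty_c(\B_R)$ be equal to $1$ in a neighborhood of $\overline{\B_{R'}}$. Assume that $\kappa\ge0$, $w\in W^{1,p}(\B_R)$, $T\in L^{p'}(\B_R)$, $f\in L^\infty(\B_R)$ and $\pi\in L^1(\B_R)$ satisfy
\[
\Delta\pi=\Div\Div(T-\kappa\,w\otimes w)+\Div f\qquad\text{in }\B_R.
\]
Then $\pi^\circ=\pi-\kappa P[\zeta w]$ satisfies
\[
\|\pi^\circ\|_{L^{p'}(\B_{R'})}\le C\big(\|T\|_{L^{p'}}+\|f\|_{L^\infty}+\|\pi\|_{L^1}+\kappa\|w\|^2_{W^{1,p}}\big),
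\]
where $C=C(p,R,R',\zeta)$ and the norms on the right are taken over $\B_R$.
\end{lemma}

\begin{proof}
Extend $T$ and $f$ by zero, and set $\psi=\Div\Div\Delta^{-1}T+\Div\Delta^{-1}f$. The Calder\'on--Zygmund inequality gives $\|\psi\|_{L^{p'}(\B_R)}\le C(\|T\|_{L^{p'}}+\|f\|_{L^\infty})$. The function $\pi^\circ-\psi$ is harmonic in the interior of $\{\zeta=1\}$. Its supremum over $\B_{R'}$ is therefore bounded by $C\|\pi^\circ-\psi\|_{L^1(\B_R)}$. It remains to recall that $\|P[\zeta w]\|_{L^s}\le C\|w\|_{W^{1,p}}^2$.
\end{proof}

Lemma \ref{lem:pressure} applies, with $\kappa=1$ and $T=S(Du)$, to any weak solution on any ball compactly contained in $\Omega$. Both $S(Du)u$ and $\pi^\circ u$ are integrable on $\B_{R'}$. By \eqref{flux estimate}, with $\Lambda$ arbitrarily large, $(|u|^2+|P[\zeta u]|)|u|$ is integrable on $\partial\B_\rho$ for a.e.\ $\rho<R'$. Hence Definition \ref{def:suitable} is well posed.

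\section{Proof of Theorem \ref{thm:partial}}\label{sec:partial}
In this section, $n=3$ and $6/5<p\le9/5$.

\subsection{Energy estimates}
Let $(u,\pi)$ be a suitable weak solution, let $\B_r(x_0)\Subset\Omega$, and set $m=(u)_{\B_r(x_0)}$. Testing \eqref{equation} with radial functions shows that, for a.e.\ $\rho<r$,
\[
\int\limits_{\partial\B_\rho(x_0)}\big(S(Du)\nu-(u\cdot\nu)u-\pi\nu\big)\deH+\int\limits_{\B_\rho(x_0)}f\dex=0,\qquad
\int\limits_{\partial\B_\rho(x_0)}u\cdot\nu\deH=0.
\]
We multiply the first identity by $m$, subtract it from \eqref{energy inequality}, and use the second identity. The result is \eqref{energy inequality} with $f\cdot(u-m)$ in place of $f\cdot u$, and with the boundary integrand replaced by
\[
\Big(S(Du)(u-m)-\frac{|u-m|^2}2u-\pi(u-m)\Big)\cdot\nu.
\]

Given $A>0$, define, for $y\in\B_1$,
\begin{equation}\label{rescaling}
w(y)=\frac{u(x_0+ry)-m}{rA},\qquad \tilde\pi(y)=\frac{\pi(x_0+ry)}{A^{p-1}},\qquad \tilde f(y)=\frac{rf(x_0+ry)}{A^{p-1}},
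\end{equation}
and set
\begin{equation}\label{parameters}
\tilde\delta=\frac\delta A,\qquad c=rA^{2-p}m,\qquad \kappa=r^2A^{3-p}.
\end{equation}
Dropping the tildes, we find that $w$ has zero mean and solves
\begin{equation}\label{rescaled equation}
-\Div S_\delta(Dw)+\Div\big(w\otimes(c+\kappa w)\big)+\nabla\pi=f,\qquad \Div w=0\qquad\text{in }\B_1.
\end{equation}
Moreover, for a.e.\ $\rho\in(0,1)$,
\begin{equation}\label{rescaled energy}
\int\limits_{\B_\rho}S_\delta(Dw):Dw\dex\le\int\limits_{\partial\B_\rho}\Big(S_\delta(Dw)w-\frac{|w|^2}2(c+\kappa w)-\pi w\Big)\cdot\nu\deH+\int\limits_{\B_\rho}f\cdot w\dex.
\end{equation}

We call $(w,\pi)\in W^{1,p}(\B_1)\times L^1(\B_1)$ a \emph{normalized solution of size $\eps$} if it satisfies \eqref{rescaled equation} and \eqref{rescaled energy} for some $\delta\in[0,1]$, $c\in\R^3$, $\kappa\ge0$ and $f$, and
\[
(w)_{\B_1}=0,\qquad \fint\limits_{\B_1}|\nabla w|^p\dex\le1,\qquad |c|+\kappa+\|f\|_{L^\infty}\le\eps.
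\]

\begin{lemma}\label{lem:compactness}
Let $(w_k,\pi_k)$ be normalized solutions of size $\eps_k\to0$. Then a subsequence of $(w_k)$ converges strongly in $W^{1,p}(\B_{1/2})$ to a function $w$ such that
\begin{equation}\label{limit bound}
\|\nabla w\|_{L^{3p}(\B_{1/4})}\le C(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_k,c_k,\kappa_k,f_k$ be the corresponding data, and set $T_k=S_{\delta_k}(Dw_k)$.

\emph{Step 1: weak limits.} Along a subsequence, $\delta_k\to\delta$, $T_k\rightharpoonup T$ in $L^{p'}(\B_1)$, and $w_k\to w$ weakly in $W^{1,p}(\B_1)$ and strongly in $L^{2s}(\B_1)$. Adding a constant to $\pi_k$ does not affect \eqref{rescaled energy}, so we may assume that $\pi_k$ has zero mean. By \eqref{rescaled equation} and Ne\v cas' inequality, $(\pi_k)$ is then bounded in $L^s(\B_1)$.

Fix $\zeta\in C_c^\infty(\B_1)$ equal to $1$ near $\overline{\B_{3/4}}$, and write
\[
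\pi_k=\kappa_kP_k+\pi_k^\circ,\qquad P_k=P[\zeta w_k].
\]
Since $\Div\Div(w_k\otimes c_k)=0$, Lemma \ref{lem:pressure} applies. Along a further subsequence, $\pi_k^\circ\rightharpoonup\pi$ in $L^{p'}(\B_{3/4})$. The terms $\kappa_kP_k$ and $w_k\otimes(c_k+\kappa_kw_k)$ tend to zero in $L^s(\B_1)$. Hence
\begin{equation}\label{limit equation}
-\Div T+\nabla\pi=0,\qquad \Div w=0\qquad\text{in }\B_{3/4}.
\end{equation}

\emph{Step 2: the adapted cut-off.} Choose $\Lambda_k\to\infty$ so slowly that $\kappa_k\Lambda_k^{3/p}\to0$. Let $U_k$ be the set given by Lemma \ref{lem:spheres} for $\zeta w_k$ and $\Lambda_k$. With $I=(\frac12,\frac34)$ and the notation \eqref{cut-off}, set
\[
\eta=\eta_I,\qquad \eta_k=\eta_{I\cap U_k}.
\]
Since $|I\setminus U_k|\to0$, we have $\eta_k\to\eta$ uniformly and $\nabla\eta_k\to\nabla\eta$ in measure, with $|\nabla\eta_k|\le1$. We integrate \eqref{rescaled energy} over $\rho\in I\cap U_k$. By \eqref{fubini},
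\begin{multline}\label{caccioppoli}
\int\eta_k\,T_k:Dw_k\dex\le-\int(T_kw_k-\pi_k^\circ w_k)\cdot\nabla\eta_k\dex+\int\frac{|w_k|^2}2c_k\cdot\nabla\eta_k+\eta_kf_k\cdot w_k\dex\\
+\kappa_k\int\Big(\frac{|w_k|^2}2+P_k\Big)w_k\cdot\nabla\eta_k\dex.
\end{multline}
By \eqref{flux estimate}, the last term is at most $C\kappa_k\Lambda_k^{3/p}$, which tends to zero. The second integral on the right also tends to zero, because $(w_k)$ is bounded in $L^2(\B_1)$. In the first one we can pass to the limit, because $w_k\otimes\nabla\eta_k\to w\otimes\nabla\eta$ strongly in $L^p$. On the left, $T_k:Dw_k$ is bounded in $L^1$, so $\eta_k$ may be replaced by $\eta$. We obtain
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\int\eta\,T_k:Dw_k\dex\le-\int(Tw-\pi w)\cdot\nabla\eta\dex=\int\eta\,T:Dw\dex.
\end{equation}
The equality follows by testing \eqref{limit equation} with $\eta w\in W^{1,p}_0(\B_{3/4})$.

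\emph{Step 3: strong convergence.} By dominated convergence, $S_{\delta_k}(Dw)\to S_\delta(Dw)$ in $L^{p'}(\B_1)$. Together with \eqref{limsup}, this shows that the non-negative functions
\[
N_k=\big(T_k-S_{\delta_k}(Dw)\big):(Dw_k-Dw)
\]
satisfy $\int\eta N_k\dex\to0$. Recall that $\eta=\frac14$ on $\B_{1/2}$. By \eqref{monotonicity} and H\"older's inequality,
\[
\int\limits_{\B_{1/2}}|Dw_k-Dw|^p\dex\le C\Big(\int\limits_{\B_{1/2}}N_k\dex\Big)^{\frac p2}\Big(\int\limits_{\B_{1/2}}(1+|Dw_k|+|Dw|)^p\dex\Big)^{1-\frac p2}\to0.
\]
Korn's inequality gives $w_k\to w$ in $W^{1,p}(\B_{1/2})$. In particular, $T=S_\delta(Dw)$ in $\B_{1/2}$.

We can now apply Theorem \ref{thm:DK} to \eqref{limit equation}. With \eqref{growth} and the embedding $W^{1,2}\subset L^6$, it yields $\|V(Dw)\|_{L^6(\B_{1/4})}\le C(p)$. Since $\delta\le1$, \eqref{growth} gives $\|Dw\|_{L^{3p}(\B_{1/4})}\le C(p)$. Korn's inequality then proves \eqref{limit bound}.
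\end{proof}

\subsection{Recursive formula}
The previous lemma gives decay over one scale.

\begin{lemma}\label{lem:decay}
There exists $C_0=C_0(p)$ with the following property. For every $\vartheta\in(0,\frac14)$ there exists $\eps_0=\eps_0(p,\vartheta)>0$ such that every normalized solution of size $\eps_0$ satisfies
\[
\fint\limits_{\B_\vartheta}|\nabla w|^p\dex\le\frac{C_0}\vartheta.
\]
\end{lemma}

\begin{proof}
By \eqref{limit bound} and H\"older's inequality, any limit $w$ in Lemma \ref{lem:compactness} satisfies
\[
\fint\limits_{\B_\vartheta}|\nabla w|^p\dex\le\Big(\fint\limits_{\B_\vartheta}|\nabla w|^{3p}\dex\Big)^{\frac13}\le\frac{C_1(p)}\vartheta.
\]
Set $C_0=2C_1$. If the statement failed for some $\vartheta$, there would be counterexamples of size $\eps_k\to0$. This contradicts the strong convergence in Lemma \ref{lem:compactness}.
\end{proof}

Iterating, we obtain a regularity criterion at a single scale.

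\begin{prop}\label{prop:criterion}
Let $\frac1p<\beta<1$. There exist $\eps_1,C>0$, depending only on $p$ and $\beta$, such that the following holds. Let $(u,\pi)$ be a suitable weak solution, let $\B_r(x_0)\Subset\Omega$, and let $A>\delta$. Assume that
\begin{equation}\label{smallness}
\fint\limits_{\B_r(x_0)}|\nabla u|^p\dex<A^p,\qquad
r^2A^{3-p}+rA^{2-p}|(u)_{\B_r(x_0)}|+rA^{1-p}\|f\|_{L^\infty}<\eps_1.
\end{equation}
Then
\begin{equation}\label{morrey}
\fint\limits_{\B_t(x_0)}|\nabla u|^p\dex\le CA^p\Big(\frac rt\Big)^{\beta p}\qquad\text{for all }0<t\le r.
\end{equation}
\end{prop}

\begin{proof}
Since $\beta p>1$, we can fix $\vartheta\in(0,\frac14)$ such that $C_0/\vartheta\le\vartheta^{-\beta p}$. Let $\eps_0$ be given by Lemma \ref{lem:decay}, and set
\[
r_j=\vartheta^jr,\qquad A_j=\vartheta^{-\beta j}A,\qquad m_j=(u)_{\B_{r_j}(x_0)}.
\]
It suffices to show that
\begin{equation}\label{induction}
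\fint\limits_{\B_{r_j}(x_0)}|\nabla u|^p\dex\le A_j^p\qquad\text{for all }j\ge0.
\end{equation}
This is true for $j=0$. Assume it is true for all indices up to $j$. Poincar\'e's inequality and $\beta<1$ give
\[
|m_j|\le|m_0|+C\vartheta^{-3}\sum_{i<j}r_iA_i\le|m_0|+C_2\,rA,
\]
with $C_2=C_2(p,\beta)$. Since $\beta<1<p$, the sequences $r_j^2A_j^{3-p}$, $r_jA_j^{2-p}$ and $r_jA_j^{1-p}$ are decreasing. Hence
\[
r_j^2A_j^{3-p}+r_jA_j^{2-p}|m_j|+r_jA_j^{1-p}\|f\|_{L^\infty}\le(1+C_2)\eps_1.
\]
Choose $\eps_1=\eps_0/(1+C_2)$. By \eqref{parameters} and $A_j>\delta$, the rescaling \eqref{rescaling} with $r_j$ and $A_j$ produces a normalized solution of size $\eps_0$. Lemma \ref{lem:decay} now gives
\[
\fint\limits_{\B_{r_{j+1}}(x_0)}|\nabla u|^p\dex\le\frac{C_0}\vartheta A_j^p\le A_{j+1}^p,
\]
which completes the induction.
\end{proof}

\subsection{Conclusion}
Define
\[
\Sigma=\Big\{x\in\Omega:\ \limsup_{r\to0}\,r^{-d}\int\limits_{\B_r(x)}|\nabla u|^p\de y>0\Big\}.
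\]
By Lemma \ref{lem:density}, $\mathcal H^d(\Sigma)=0$. Fix $x_0\in\Omega\setminus\Sigma$ and $\beta\in(\frac1p,1)$. We show that \eqref{smallness} holds for suitable $r$ and $A$.

For $\tau>0$, let $A(r)=\tau r^{-\frac2{3-p}}$, so that $A(r)^p=\tau^pr^{d-3}$. As $x_0\notin\Sigma$, there exists $r_\tau>0$ such that
\[
\fint\limits_{\B_r(x_0)}|\nabla u|^p\dex<A(r)^p\qquad\text{for all }r\le r_\tau.
\]
The function $rA(r)=\tau r^{-\frac{p-1}{3-p}}$ is a negative power of $r$. Summing Poincar\'e's inequality over the dyadic scales between $r$ and $r_\tau$, we get
\[
|(u)_{\B_r(x_0)}|\le C(p)\,rA(r)+M,
\]
where $M$ does not depend on $r$. We have $r^2A(r)^{3-p}=\tau^{3-p}$. Moreover, as $r\to0$,
\[
A(r)\to\infty,\qquad rA(r)^{1-p}\to0,\qquad rA(r)^{2-p}=\tau^{2-p}r^{\frac{p-1}{3-p}}\to0.
\]
Thus the sum in \eqref{smallness}, with $A=A(r)$, is at most $(1+C(p))\tau^{3-p}+o(1)$. Choosing first $\tau$ and then $r$ small, we obtain \eqref{smallness} and $A>\delta$.

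The inequalities in \eqref{smallness} are strict, so they remain true for all centers $x$ in a neighborhood of $x_0$. Therefore \eqref{morrey} holds at all those centers. By Morrey's lemma, $u$ is of class $C^{0,1-\beta}$ near $x_0$. Furthermore, at each such $x$,
\[
t^{-d}\int\limits_{\B_t(x)}|\nabla u|^p\de y\le Ct^{3-d-\beta p}\to0\qquad\text{as }t\to0,
\]
because $3-d=\frac{2p}{3-p}>p$. Hence $\Omega\setminus\Sigma$ is open. As $\beta\in(\frac1p,1)$ is arbitrary, Theorem \ref{thm:partial} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
Let $A=Kr^{-3/p}$, where $K=1+\|\nabla u\|_{L^p}+\|u\|_{L^{p^\star}}$. Then $\fint_{\B_r}|\nabla u|^p\dex<A^p$, and $|(u)_{\B_r}|\le rA$ by H\"older's inequality. Since $p<9/5$,
\[
r^2A^{3-p}=K^{3-p}r^{5-\frac9p}\to0\qquad\text{as }r\to\infty.
\]
Thus \eqref{smallness} holds for all large $r$. For fixed $t$, \eqref{morrey} gives $\fint_{\B_t}|\nabla u|^p\dex\le CK^pt^{-\beta p}r^{\beta p-3}$, and the right-hand side tends to zero as $r\to\infty$. So $u$ is constant. It vanishes because $u\in L^{p^\star}(\R^3)$.
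\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}
\subsection{Approximating problems}\label{sec:approx}
This subsection applies to both $n=2$ and $n=3$. For each integer $k\ge1$, there exist $u_k\in W^{1,2}_0(\Omega)$ and $\pi_k\in L^2(\Omega)$, the latter with zero mean, such that
\begin{equation}\label{approximation}
-\frac1k\Delta u_k-\Div S(Du_k)+\Div(u_k\otimes u_k)+\nabla\pi_k=f,\qquad \Div u_k=0\qquad\text{in }\Omega.
\end{equation}
This is the classical situation of \cite{Lad69,Lio69}. Indeed, on solenoidal fields in $W^{1,2}_0(\Omega)$ the viscous operator is bounded, continuous and strongly monotone. The convective term is compact, and it vanishes when tested with the field itself.

Testing with $u_k$, and using \eqref{growth} and Korn's inequality, we obtain
\begin{equation}\label{a priori}
\|u_k\|_{W^{1,p}(\Omega)}+\frac1k\|\nabla u_k\|^2_{L^2(\Omega)}\le C,
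\end{equation}
with $C$ independent of $k$. By Ne\v cas' inequality, $(\pi_k)$ is bounded in $L^s(\Omega)$. Along a subsequence,
\begin{equation}\label{convergences}
\begin{gathered}
u_k\rightharpoonup u\ \text{ in }W^{1,p}_0(\Omega),\qquad u_k\to u\ \text{ in }L^{2s}(\Omega),\\
\pi_k\rightharpoonup\pi\ \text{ in }L^s(\Omega),\qquad \tfrac1k\nabla u_k\to0\ \text{ in }L^2(\Omega).
\end{gathered}
\end{equation}
If we show that $Du_k\to Du$ locally in measure, then $S(Du_k)\rightharpoonup S(Du)$ in $L^{p'}(\Omega)$, and $(u,\pi)$ is a weak solution to \eqref{equation}.

\subsection{Convergence of the gradients}
Let $n=3$. We follow the argument of \cite{FMS03,DMS08}. Fix concentric balls $\B_{R'}\Subset\B_R\Subset\Omega$; after a translation, they are centered at the origin. Let $\zeta$ be as in Lemma \ref{lem:pressure}, and set
\[
P_k=P[\zeta u_k],\qquad P=P[\zeta u],\qquad \pi_k^\circ=\pi_k-P_k,\qquad \pi^\circ=\pi-P.
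\]
Since $\Div\Delta u_k=0$, Lemma \ref{lem:pressure} applies with $\kappa=1$ and $T=S(Du_k)$. Together with \eqref{convergences}, it gives
\begin{equation}\label{pressure convergence}
P_k\to P\ \text{ in }L^s(\R^3),\qquad \pi_k^\circ\rightharpoonup\pi^\circ\ \text{ in }L^{p'}(\B_{R'}).
\end{equation}
Equation \eqref{approximation} can be written as
\[
-\Div S(Du_k)+\nabla\pi_k^\circ=f-\Div H_k,\qquad H_k=u_k\otimes u_k-\frac1k\nabla u_k+P_k\,\mathrm{Id},
\]
and $(H_k)$ converges strongly in $L^1(\B_{R'})$.

Let $\theta\in C^\infty_c(\B_{R'})$ be non-negative. Apply Theorem \ref{thm:truncation} to $v_k=\theta(u_k-u)$, and set $E_{k,j}=\{v_{k,j}\ne v_k\}$. For fixed $j$, we have $v_{k,j}\to0$ uniformly and $\nabla v_{k,j}\to0$ weakly$^*$ in $L^\infty$. Testing the equation with $v_{k,j}$ therefore shows that
\begin{equation}\label{tested}
\lim_{k\to\infty}\int\limits_{\B_{R'}}\big(S(Du_k)-S(Du)\big):Dv_{k,j}-\pi_k^\circ\Div v_{k,j}\dex=0.
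\end{equation}
By H\"older's inequality, the contribution of $E_{k,j}$ to this integral is at most $C\lambda_{k,j}|E_{k,j}|^{1/p}$. Almost everywhere outside $E_{k,j}$,
\[
\nabla v_{k,j}=\theta\nabla(u_k-u)+(u_k-u)\otimes\nabla\theta.
\]
The first summand has zero trace, and the second tends to zero in $L^p$. Hence the non-negative functions $N_k=\theta(S(Du_k)-S(Du)):(Du_k-Du)$ satisfy
\[
\limsup_{k\to\infty}\int\limits_{\B_{R'}\setminus E_{k,j}}N_k\dex\le C2^{-\frac jp},\qquad\text{while}\qquad \limsup_{k\to\infty}|E_{k,j}|\le C2^{-j}.
\]
As $j$ is arbitrary, $N_k\to0$ in measure. By \eqref{monotonicity}, $Du_k\to Du$ in measure on $\{\theta>0\}$. The balls and $\theta$ are arbitrary, so $(u,\pi)$ is a weak solution.

\subsection{Conclusion}
It remains to prove \eqref{energy inequality} for a.e.\ $\rho\in(0,R')$, in the notation of the previous subsection. We test \eqref{approximation} with $u_k$ times a radial function, which is admissible because $u_k\in W^{1,2}_0(\Omega)\subset L^6(\Omega)$. After discarding the non-negative term $\frac1k\int_{\B_\rho}|\nabla u_k|^2\dex$, we get
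\begin{equation}\label{approximate energy}
e_k(\rho)\le\ell_k(\rho)-h_k(\rho)\qquad\text{for a.e.\ }\rho\in(0,R'),
\end{equation}
where
\begin{gather*}
e_k(\rho)=\int\limits_{\B_\rho}S(Du_k):Du_k\dex,\qquad
h_k(\rho)=\int\limits_{\partial\B_\rho}\Big(\frac{|u_k|^2}2+P_k\Big)u_k\cdot\nu\deH,\\
\ell_k(\rho)=\int\limits_{\partial\B_\rho}\Big(\frac1{2k}\nabla|u_k|^2+S(Du_k)u_k-\pi_k^\circ u_k\Big)\cdot\nu\deH+\int\limits_{\B_\rho}f\cdot u_k\dex.
\end{gather*}
Define $e$, $h$ and $\ell$ in the same way from $u$, $P$ and $\pi^\circ$, without the term containing $\frac1{2k}$. We must show that $e\le\ell-h$ a.e.

\emph{Step 1: convergence of $\ell_k$.} By \eqref{convergences}, $\frac1k\nabla|u_k|^2\to0$ in $L^1$. The sequences $S(Du_k)$ and $\pi_k^\circ$ converge weakly in $L^{p'}(\B_{R'})$, and $u_k$ converges strongly in $L^p$. Thus $\ell_k\rightharpoonup\ell$ weakly in $L^1(0,R')$.

\emph{Step 2: convergence of $h_k$.} Fix $\Lambda>0$, and apply Lemma \ref{lem:spheres} to $\zeta u_k$ and $\zeta u$. For each $k$ we find a set of radii of measure at most $C/\Lambda$, outside of which
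\[
\|u_k\|_{L^q(\partial\B_\rho)}+\|u\|_{L^q(\partial\B_\rho)}+\|P_k\|_{L^{q/2}(\partial\B_\rho)}+\|P\|_{L^{q/2}(\partial\B_\rho)}\le C_\Lambda.
\]
Here $C_\Lambda$ does not depend on $k$. Since $q>3$, we can interpolate $L^3$ between $L^1$ and $L^q$, and $L^{3/2}$ between $L^1$ and $L^{q/2}$. For the same radii, this gives
\[
|h_k(\rho)-h(\rho)|\le C'_\Lambda\Big(\|u_k-u\|^{\gamma_1}_{L^1(\partial\B_\rho)}+\|P_k-P\|^{\gamma_2}_{L^1(\partial\B_\rho)}\Big),
\]
with $\gamma_1,\gamma_2>0$ depending only on $q$. By \eqref{convergences} and \eqref{pressure convergence}, the right-hand side tends to zero in measure as a function of $\rho$. As $\Lambda$ is arbitrary, $h_k\to h$ in measure on $(0,R')$.

\emph{Step 3: passage to the limit.} Pass to a subsequence along which $h_k\to h$ a.e. By Egorov's theorem, there are sets $U\subset(0,R')$, of measure arbitrarily close to $R'$, on which $h$ is bounded and $h_k\to h$ uniformly. Let $I$ be a measurable subset of such a set $U$. By \eqref{fubini}, Fatou's lemma and \eqref{approximate energy},
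\[
\int\limits_Ie\de\rho=\int\eta_I\,S(Du):Du\dex\le\liminf_{k\to\infty}\int\limits_Ie_k\de\rho\le\int\limits_I\ell-h\de\rho.
\]
Hence $e\le\ell-h$ a.e.\ in $(0,R')$. Since $\pi=\pi^\circ+P$, this is \eqref{energy inequality}. The center of the balls is an arbitrary point of $\Omega$, and $R'$ can be taken arbitrarily close to its distance from $\partial\Omega$. Theorem \ref{thm:existence} is proved. \qed

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}
Let $n=2$ and $\delta>0$, and let $(u_k,\pi_k)$ be as in Section \ref{sec:approx}. Equation \eqref{approximation} reads
\begin{equation}\label{strong form}
\Div T_k=(u_k\cdot\nabla)u_k+\nabla\pi_k-f,\qquad T_k=S(Du_k)+\frac2kDu_k.
\end{equation}
For fixed $k$, the map $\xi\mapsto S(\xi)+\frac2k\xi$ is Lipschitz continuous and strongly monotone. Thus the standard difference quotient method applies. Since $u_k\otimes u_k\in W^{\sigma,2}(\Omega)$ for all $\sigma<1$, it first gives $u_k\in W^{1+\sigma,2}_\loc(\Omega)$ for all $\sigma<1$. In particular $u_k$ is locally bounded, and so $u_k\otimes u_k\in W^{1,2}_\loc(\Omega)$. A second application gives $u_k\in W^{2,2}_\loc(\Omega)$. Therefore $T_k,\pi_k\in W^{1,2}_\loc(\Omega)$, and \eqref{strong form} holds a.e.

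\subsection{Caccioppoli-type estimate}
\begin{lemma}\label{lem:plane}
Let $\B_R\Subset\Omega$, with $R\le1$. There exists a constant $C$, independent of $k$, such that
\begin{equation}\label{plane caccioppoli}
\int\limits_{\B_\rho}|\nabla V(Du_k)|^2\dex\le\frac C{(\sigma-\rho)^2}\int\limits_{\B_\sigma}1+|\nabla u_k|^2\dex\qquad\text{for all }\frac R2\le\rho<\sigma\le R.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $k$ from $u_k$, $\pi_k$ and $T_k$. Constants may depend on $p$, $\delta$, $R$, $f$ and $\Omega$.

\emph{Step 1: choice of the cut-off.} Let
\[
U=\Big\{t\in(\rho,\sigma):\ \int\limits_{\partial\B_t}|u|^p+|\nabla u|^p\deH\le\frac2{\sigma-\rho}\int\limits_\Omega|u|^p+|\nabla u|^p\dex\Big\}.
\]
By Chebyshev's inequality, $|U|\ge(\sigma-\rho)/2$. By \eqref{a priori} and the embedding of $W^{1,p}$ into $L^\infty$ on a circle, $|u|\le C(\sigma-\rho)^{-1/p}$ on $\partial\B_t$ for a.e.\ $t\in U$. The function $\eta=\eta_U/|U|$ takes values in $[0,1]$, equals $1$ on $\B_\rho$ and vanishes outside $\B_\sigma$. It satisfies
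\begin{equation}\label{plane cut-off}
|\nabla\eta|^2+|u||\nabla\eta|\le\frac C{(\sigma-\rho)^2}\qquad\text{a.e.}
\end{equation}

\emph{Step 2: the convective term.} Set $\omega=\partial_1u_2-\partial_2u_1$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $u^\perp=(-u_2,u_1)$. Then
\[
\Delta u=\nabla^\perp\omega,\qquad (u\cdot\nabla)u=\nabla\frac{|u|^2}2+\omega u^\perp.
\]
The field
\[
\varphi=\nabla^\perp(\eta^2\omega)=\eta^2\Delta u+2\eta\omega\nabla^\perp\eta
\]
belongs to $L^2$, has compact support and is solenoidal. It is thus orthogonal to $\nabla(\pi+|u|^2/2)$. Moreover, since $\Div u=0$,
\[
\int\omega u^\perp\cdot\varphi\dex=\int\omega\,u\cdot\nabla(\eta^2\omega)\dex=\int\eta\,\omega^2\,u\cdot\nabla\eta\dex.
\]
Multiplying \eqref{strong form} by $\varphi$, we obtain
\begin{equation}\label{plane identity}
\int\Div T\cdot\varphi\dex=\int\eta\,\omega^2\,u\cdot\nabla\eta\dex-\int f\cdot\varphi\dex.
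\end{equation}

\emph{Step 3: the viscous term.} Let $Q=\partial_lT:\partial_lDu$. By \eqref{ellipticity} and $\delta>0$,
\begin{equation}\label{Q controls}
|\nabla V(Du)|^2+|\nabla T|^2\le CQ,\qquad |\Delta u|\le C|\nabla Du|\le CQ^{\frac12}(\delta+|Du|)^{1-\frac p2}.
\end{equation}
For $a,z\in W^{1,2}_\loc(\Omega)$ and a compactly supported Lipschitz function $\psi$, one has
\[
\int\psi(\partial_ja\,\partial_lz-\partial_la\,\partial_jz)\dex=\int z(\partial_la\,\partial_j\psi-\partial_ja\,\partial_l\psi)\dex.
\]
This follows by integration by parts if $a$ is smooth, and by density in general. We apply it with $a=T_{ij}$, $z=\partial_lu_i$ and $\psi=\eta^2$, and sum over $i,j,l$. As $T$ is symmetric, we get
\[
\int\Div T\cdot\varphi\dex\ge\int\eta^2Q\dex-C\int\eta|\nabla\eta||\nabla T||\nabla u|\dex.
\]
Combining this with \eqref{plane identity} and \eqref{Q controls} gives
\[
\int\eta^2Q\dex\le C\int\eta Q^{\frac12}\big(|\nabla\eta||\nabla u|+(\delta+|Du|)^{1-\frac p2}\big)\dex+C\int|u||\nabla\eta||\nabla u|^2+|\nabla\eta||\nabla u|\dex.
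\]
By Young's inequality,
\[
\int\eta^2Q\dex\le C\int\limits_{\B_\sigma}\big(1+|\nabla\eta|^2+|u||\nabla\eta|\big)\big(1+|\nabla u|^2\big)\dex.
\]
Estimate \eqref{plane caccioppoli} now follows from \eqref{plane cut-off} and \eqref{Q controls}.
\end{proof}

\subsection{Conclusion}
Set $V_k=V(Du_k)$ and $Z(\rho)=\int_{\B_\rho}|\nabla V_k|^2\dex$, which is finite for $\rho\le R$. By \eqref{growth} and \eqref{a priori}, the sequences $(u_k)$ and $(V_k)$ are bounded in $L^2(\Omega)$. Korn's inequality, \eqref{growth} and the Gagliardo--Nirenberg inequality give, for $\sigma\in[R/2,R]$,
\[
\int\limits_{\B_\sigma}|\nabla u_k|^2\dex\le C+C\int\limits_{\B_\sigma}|V_k|^{\frac4p}\dex\le C+C\|V_k\|^2_{L^2(\B_\sigma)}\|V_k\|_{W^{1,2}(\B_\sigma)}^{\frac4p-2}\le C\big(1+Z(\sigma)^{\frac2p-1}\big).
\]
Since $p>1$, the exponent $\frac2p-1$ is less than $1$. Lemma \ref{lem:plane} and Young's inequality therefore imply that
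\[
Z(\rho)\le\frac12Z(\sigma)+\frac C{(\sigma-\rho)^{p'}}\qquad\text{for all }\frac R2\le\rho<\sigma\le R.
\]
By Lemma \ref{lem:iteration}, $Z(R/2)\le C$, with $C$ independent of $k$. The center of $\B_R$ is arbitrary, so $(V_k)$ is bounded in $W^{1,2}_\loc(\Omega)$.

Along a subsequence, $V_k$ converges a.e. As $V$ is a homeomorphism of the space of symmetric matrices, $Du_k$ converges a.e., and its limit is $Du$ by \eqref{convergences}. Thus $(u,\pi)$ is a weak solution, and $V(Du)\in W^{1,2}_\loc(\Omega)$. By the Sobolev and Korn inequalities, $\nabla u\in L^m_\loc(\Omega)$ for every finite $m$. In particular, $u$ is locally H\"older continuous.

Finally, extend $f$ by zero, and let $v$ be its Newtonian potential, so that $\Delta v=f$. The symmetric field
\[
G=2Dv-(\Div v)\,\mathrm{Id}-u\otimes u
\]
is locally H\"older continuous in $\Omega$, and $-\Div S(Du)+\nabla\pi=\Div G$. By Theorem \ref{thm:DKS}, $S(Du)$ is locally H\"older continuous. So is $Du$, because the inverse of $S$ is locally Lipschitz continuous. Since $\Delta u=2\Div Du$, the Schauder estimates for the Laplacian show that $\nabla u$ is locally H\"older continuous. Theorem \ref{thm:plane} is proved. \qed

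\begin{thebibliography}{FMS03}

\bibitem[AM02]{AM02} E.~Acerbi and G.~Mingione, \emph{Regularity results for stationary electro-rheological fluids}, Arch. Ration. Mech. Anal. 164 (2002), 213--259.

\bibitem[AD23]{AD23} D.~Albritton and H.~Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem[BGS26]{BGS26} L.~Beck, F.~Gmeineder and M.~Sch\"affner, \emph{Non-uniformly elliptic variational problems on BV}, arXiv:2601.23195.

\bibitem[BS21]{BS21} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem[BC16]{BC16} M.~Briane and J.~Casado-D\'iaz, \emph{A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian}, J. Differential Equations 260 (2016), 5678--5725.

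\bibitem[CKN82]{CKN82} L.~Caffarelli, R.~Kohn and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem[CW20]{CW20} D.~Chae and J.~Wolf, \emph{On Liouville type theorem for stationary non-Newtonian fluid equations}, J. Nonlinear Sci. 30 (2020), 1503--1517.

\bibitem[CS24]{CS24} A.~Cianchi and M.~Sch\"affner, \emph{Local boundedness of minimizers under unbalanced Orlicz growth conditions}, J. Differential Equations 401 (2024), 58--92.

\bibitem[CG08]{CG08} F.~Crispo and C.~R.~Grisanti, \emph{On the existence, uniqueness and $C^{1,\gamma}(\overline\Omega)\cap W^{2,2}(\Omega)$ regularity for a class of shear-thinning fluids}, J. Math. Fluid Mech. 10 (2008), 455--487.

\bibitem[DK13]{DK13} L.~Diening and P.~Kaplick\'y, \emph{$L^q$ theory for a generalized Stokes system}, Manuscripta Math. 141 (2013), 333--361.

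\bibitem[DKS14]{DKS14} L.~Diening, P.~Kaplick\'y and S.~Schwarzacher, \emph{Campanato estimates for the generalized Stokes system}, Ann. Mat. Pura Appl. 193 (2014), 1779--1794.

\bibitem[DMS08]{DMS08} L.~Diening, J.~M\'alek and M.~Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. 14 (2008), 211--232.

\bibitem[DS12]{DS12} H.~Dong and R.~M.~Strain, \emph{On partial regularity of steady-state solutions to the 6D Navier--Stokes equations}, Indiana Univ. Math. J. 61 (2012), 2211--2229.

\bibitem[FMS97]{FMS97} J.~Frehse, J.~M\'alek and M.~Steinhauer, \emph{An existence result for fluids with shear dependent viscosity---steady flows}, Nonlinear Anal. 30 (1997), 3041--3049.

\bibitem[FMS03]{FMS03} J.~Frehse, J.~M\'alek and M.~Steinhauer, \emph{On analysis of steady flows of fluids with shear-dependent viscosity based on the Lipschitz truncation method}, SIAM J. Math. Anal. 34 (2003), 1064--1083.

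\bibitem[FS00]{FS00} M.~Fuchs and G.~Seregin, \emph{Variational methods for problems from plasticity theory and for generalized Newtonian fluids}, Lecture Notes in Math. 1749, Springer, 2000.

\bibitem[Gia25]{Gia25} G.~Giannone, \emph{Local boundedness of weak solutions to elliptic equations under unbalanced Orlicz growths}, arXiv preprint, October 2025.

\bibitem[Giu03]{Giu03} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[Hed72]{Hed72} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem[HS21]{HS21} J.~Hirsch and M.~Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. 23 (2021), 2050029.

\bibitem[KMS97]{KMS97} P.~Kaplick\'y, J.~M\'alek and J.~Star\'a, \emph{Full regularity of weak solutions to a class of nonlinear fluids in two dimensions---stationary, periodic problem}, Comment. Math. Univ. Carolin. 38 (1997), 681--695.

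\bibitem[KMS02]{KMS02} P.~Kaplick\'y, J.~M\'alek and J.~Star\'a, \emph{$C^{1,\alpha}$-solutions to a class of nonlinear fluids in the 2D stationary Dirichlet problem}, J. Math. Sci. 109 (2002), 1867--1893.

\bibitem[Lad69]{Lad69} O.~A.~Ladyzhenskaya, \emph{The mathematical theory of viscous incompressible flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem[Lin98]{Lin98} F.~Lin, \emph{A new proof of the Caffarelli--Kohn--Nirenberg theorem}, Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem[Lio69]{Lio69} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem[NW05]{NW05} J.~Naumann and J.~Wolf, \emph{Interior differentiability of weak solutions to the equations of stationary motion of a class of non-Newtonian fluids}, J. Math. Fluid Mech. 7 (2005), 298--313.

\bibitem[Ru\v z97]{Ruz97} M.~R\r{u}\v zi\v cka, \emph{A note on steady flow of fluids with shear dependent viscosity}, Nonlinear Anal. 30 (1997), 3029--3039.

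\bibitem[Str88]{Str88} M.~Struwe, \emph{On partial regularity results for the Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 437--458.

\bibitem[WY26]{WY26} W.~Wang and G.~Yang, \emph{Regular solutions of the stationary Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2609.24206.

\end{thebibliography}
\end{document}
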